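\documentclass[aps,pra,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\sd}[2]{\langle#1\|#2\rangle}
\newcommand{\av}[1]{\overline{#1}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Coupling-free spectral analysis for compressible quantum fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic energy of a quantum fluid is a sum of incompressible, compressible, and quantum pressure parts. The existing spectral resolution of this sum that retains the quantum phase needs three extra coupling terms, and assigns energy to modes containing no atoms. We show that three terms suffice. The component energies are differentiable functionals of the wavefunction even in the presence of vortices and reconnections, and their derivatives define three densities that add to the kinetic spectral density at every wavevector, integrate to the component energies, and vanish on empty modes. They are the only densities that give the correct energy loss under momentum-selective removal of atoms. They can be negative, which Galilean covariance makes unavoidable. The same derivatives give an exact flux for each component. As an application we solve the spectral problem for a condensate carrying Gaussian random waves, without closure or a small-amplitude expansion. For particle-like waves, quantum pressure takes exactly half of the mean kinetic energy at every wavenumber. A momentum tail $k^{-d-\zeta}$ in $d$ dimensions, with $0<\zeta<2$, produces an incompressible velocity spectrum $k^{1-2\zeta}$ times a logarithm, whose amplitude we find for any condensate fraction.
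\end{abstract}

\maketitle

\section{Introduction}
Theories of turbulence largely concern how energy is shared among wavenumbers and how it passes between them~\cite{frisch}. In a Bose-Einstein condensate the kinetic energy is also shared among vortex motion, sound, and density gradients~\cite{review}. Nore, Abid, and Brachet separated these forms by a Helmholtz decomposition of the density-weighted velocity~\cite{nore}. Their three velocity power spectra have the correct integrals, but do not add up to the kinetic spectral density measured in time of flight~\cite{reeves}. Bradley, Kumar, Pal, and Yu restored additivity by attaching the quantum phase to each field~\cite{bkpy}. Their decomposition has six terms: three positive densities, and three couplings that integrate to zero. The couplings are needed to recover the total, yet are difficult to interpret, and were set aside when the method was applied to steady turbulence~\cite{fischer}. Energy fluxes were left in Ref.~\cite{bkpy} for future work.

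Here we replace the six terms by three. We assign to each mode the amount of each form of energy that is lost when a small fraction of its atoms is removed. The resulting densities depend on the full wavefunction, including its phase, and obey the same additivity and integral relations with no coupling terms. Sharing a homogeneous function among its arguments by Euler's theorem is a standard idea in cost allocation~\cite{aumann}. What must be established for a quantum fluid is that the derivatives exist, since the velocity fields are discontinuous at vortex cores and the cores move when the state is varied.

The derivatives also settle the definition of component fluxes. An exact flux of the total energy is known~\cite{zhu}, and component budgets have been built from hydrodynamic fields~\cite{numasato,tanogami,helbig}. The cumulative energies in our budget add up to the kinetic energy of the atoms below the cutoff wavenumber, a property that budgets based on velocity fields lack.

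Exact spectra are available for coherent structures such as vortices and rarefaction pulses~\cite{bkpy,ba,krause}. For the random waves of weak turbulence~\cite{nazarenko}, the closest result we know is that of dos Santos Filho and dos Santos~\cite{santos}. They obtained exponents for the unweighted velocity in three dimensions, without a condensate, by applying Wick factorization to a non-Gaussian auxiliary field. We find the density-weighted spectra exactly, at all wavenumbers and with any condensate fraction. This calculation is in the tradition of exact phase and vortex statistics for Gaussian fields~\cite{berry,tiggelen}.

Section~\ref{sec:bg} recalls the existing decompositions. Section~\ref{sec:main} gives the new densities and fluxes. Section~\ref{sec:app} treats a single vortex and random waves, and Section~\ref{sec:conc} concludes. Longer proofs are in the appendices.

\section{Background}\label{sec:bg}
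\subsection{Gross-Pitaevskii energy}
We set $\hbar=m=1$ and, unless stated otherwise, work in a periodic box of volume $\mathcal V$ and dimension $d=2$ or $3$. The Gross-Pitaevskii energy is
\begin{align}
H=\int d^d\rr\left(\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac g2|\psi|^4\right),
\end{align}
with $V$ a bounded static potential. Its three terms are $E_\text{kin}$, $E^\text{pot}$, and $E^\text{int}$. For scalar or vector fields we write $F_\kk=\mathcal V^{-1/2}\int d^d\rr\,e^{-i\kk\cdot\rr}F$, $\ip{F}{G}=\sum_\kk F_\kk^*\cdot G_\kk$, and
\begin{align}
\sd{F}{G}(k)\equiv\sum_\kk F_\kk^*\cdot G_\kk\,\delta(k-|\kk|).
\end{align}
Mode $\kk$ has kinetic energy $e_\kk=|\kk|^2|\psi_\kk|^2/2$, and the kinetic spectral density is $e_\text{kin}(k)=\frac12\sd{\nabla\psi}{\nabla\psi}(k)$.

\subsection{Component energies}
Write $\psi=\rho e^{i\Theta}$, so that the density is $\rho^2$. Then
\begin{align}\label{U}
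e^{-i\Theta}\nabla\psi=\uu^q+i\uu,\quad \uu^q=\nabla\rho,\quad\uu=\rho\nabla\Theta.
\end{align}
The Helmholtz decomposition $\uu=\uu^i+\uu^c$ splits each $\uu_\kk$ into parts perpendicular and parallel to $\kk$. We put the uniform part in $\uu^i$. The incompressible, compressible, and quantum pressure energies~\cite{nore} are
\begin{align}
E^\alpha=\frac12\int d^d\rr\,|\uu^\alpha|^2,\qquad\alpha\in\{i,c,q\},
\end{align}
and they sum to $E_\text{kin}$. The velocity power spectra are $\varepsilon^\alpha(k)=\frac12\sd{\uu^\alpha}{\uu^\alpha}(k)$.

\subsection{Six-term decomposition}\label{sec:six}
The fields $(\ww^i,\ww^c,\ww^q)=(i\uu^i,i\uu^c,\uu^q)e^{i\Theta}$ sum to $\nabla\psi$. This gives the decomposition of Ref.~\cite{bkpy},
\begin{align}\label{six}
e_\text{kin}=e^i+e^c+e^q+e^{ic}+e^{iq}+e^{cq},
\end{align}
where $e^\alpha=\frac12\sd{\ww^\alpha}{\ww^\alpha}$ integrates to $E^\alpha$ and $e^{\alpha\beta}=\re\sd{\ww^\alpha}{\ww^\beta}$ integrates to zero.

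The couplings are not small corrections. For the two-mode state $\psi=a+be^{ik_0x}$, with $a,b>0$,
\begin{align}\label{twomode}
w^q_x=\frac{ik_0b}{2}\left(e^{ik_0x}-\frac{b+ae^{-ik_0x}}{a+be^{-ik_0x}}\right).
\end{align}
If $b<a$, the fraction has unit modulus and contains only the harmonics $0,-k_0,-2k_0,\dots$. Thus $e^q$ places half of $E^q$ on modes with no kinetic energy, where the other terms of Eq.~\eqref{six} must cancel it.

\section{Coupling-free decomposition}\label{sec:main}
We call a state \emph{regular} if $\sum_\kk|\kk||\psi_\kk|<\infty$, if $\psi\ne0$ almost everywhere, and if
\begin{align}\label{reg}
\int d^d\rr\,|\nabla\psi/\psi|^p<\infty\quad\text{for some }p>1.
\end{align}
This admits vortex points and lines, and the generic configurations at which they annihilate or reconnect. Any smooth state becomes regular on adding almost any complex constant. These facts and the variation formula below are proved in Appendix~\ref{app:diff}.

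\subsection{Variation of the component energies}
Let $\psi$ be regular, and let $\eta$ be a continuously differentiable perturbation of size $\|\eta\|=\max(\sup|\eta|,\sup|\nabla\eta|)$. Then
\begin{align}\label{var}
E^\alpha[\psi+\eta]=E^\alpha[\psi]+2\re\ip{D^\alpha}{\eta}+o(\|\eta\|),
\end{align}
where
\begin{align}\label{D}
D^\alpha&=\frac12\left(-\nabla\cdot\ww^\alpha+\frac{i\sigma^\alpha}{\psi^*}\right),\\
(\sigma^i,\sigma^c,\sigma^q)&=(-\uu^i\cdot\uu^q,\,-\uu^c\cdot\uu^q,\,\uu\cdot\uu^q),
\end{align}
and the divergence is taken in Fourier space. The $\sigma^\alpha$ arise because $\eta$ changes the local phase, which rotates $\uu$ and $\uu^q$ into each other in Eq.~\eqref{U}. Since $\nabla\cdot\uu^i=0$, the incompressible derivative simplifies to
\begin{align}\label{Di}
D^i=-\frac{i}{2\rho}\,\uu^i\cdot\nabla\psi .
\end{align}

Some restriction on the zeros of $\psi$ is necessary. The two-mode state has $E^q=\mathcal Vk_0^2\min(a^2,b^2)/4$, which is not differentiable at $a=b$, where $\psi$ vanishes on whole lines ($d=2$) or planes ($d=3$).

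\subsection{Response densities}
We define the \emph{response densities}
\begin{align}\label{s}
s^\alpha_\kk\equiv\re(\psi_\kk^*D^\alpha_\kk),\qquad s^\alpha(k)\equiv\re\sd{\psi}{D^\alpha}(k).
\end{align}
Our main result is that for every regular state they have the following properties.
\begin{enumerate}[(a)]
\item \emph{Local additivity.---} At every wavevector,
\begin{align}\label{add}
e_\kk=s^i_\kk+s^c_\kk+s^q_\kk .
\end{align}
Indeed $\sum_\alpha\ww^\alpha=\nabla\psi$ and $\sum_\alpha\sigma^\alpha=0$, so $\sum_\alpha D^\alpha=-\nabla^2\psi/2$.

\item \emph{No energy on empty modes.---} The fields $\ww^\alpha$ and $\sigma^\alpha/\psi^*$ are integrable, so
\begin{align}
|s^\alpha_\kk|\le C(1+|\kk|)|\psi_\kk|,
\end{align}
with $C$ independent of $\kk$. For a smooth state the densities therefore decay faster than any power, even when vortices are present.

\item \emph{Correct totals.---} The sum over modes converges absolutely by (b). Since $\sigma^\alpha$ is real,
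\begin{align}
\sum_\kk s^\alpha_\kk=\tfrac12\re\ip{\nabla\psi}{\ww^\alpha}=E^\alpha,
\end{align}
where the last step uses Eq.~\eqref{U} and $\ip{\uu^i}{\uu^c}=0$.

\item \emph{Loss law.---} Remove atoms from each mode at a bounded rate $\Gamma_\kk$, so that $\dot\psi_\kk=-\Gamma_\kk\psi_\kk/2$. Equation~\eqref{var} gives
\begin{align}\label{loss}
\frac{dE^\alpha}{dt}=-\sum_\kk\Gamma_\kk s^\alpha_\kk .
\end{align}
Taking $\Gamma_\kk$ nonzero on one mode at a time shows that no other densities obey this law.
\end{enumerate}

Property (d) is relevant to box-trap turbulence, where dissipation occurs by the escape of fast atoms~\cite{navon}. The densities $e^\alpha$ do not have it: damping an empty mode changes nothing, although $e^q$ can be positive there.

The two decompositions are related by
\begin{align}
s^\alpha=e^\alpha+\frac12\sum_{\beta\ne\alpha}e^{\alpha\beta}+\frac12\re\sd{\psi}{i\sigma^\alpha/\psi^*}.
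\end{align}
Dividing each coupling equally between its two components would give (a)--(c). The last term, which has no counterpart in Eq.~\eqref{six}, is required for (d).

\subsection{Sign of the densities}
A negative $s^\alpha_\kk$ means that removing atoms from mode $\kk$ raises $E^\alpha$. Negative values cannot be avoided in a Galilean covariant scheme. A boost $\psi\to e^{i\pp\cdot\rr}\psi$ leaves $E^q$ unchanged and relabels the modes, so the quantum pressure share should move with the atoms:
\begin{align}\label{boost}
s^q_{\kk+\pp}[e^{i\pp\cdot\rr}\psi]=s^q_\kk[\psi].
\end{align}
The response density obeys this by Eq.~\eqref{loss}. Now suppose that any three nonnegative densities obey Eqs.~\eqref{add} and \eqref{boost}. Taking $\pp=-\kk$ gives $s^q_\kk\le e_{\mathbf 0}=0$ for all $\kk$. This contradicts (c) for every state of nonuniform density.

\subsection{Energy fluxes}
Consider the forced and damped equation
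\begin{align}
\partial_t\psi=-i\left(-\tfrac12\nabla^2\psi+\mathcal N[\psi]\right)-\tfrac12\Gamma\psi+f,
\end{align}
where $\mathcal N[\psi]=(V+g|\psi|^2)\psi$, the operator $\Gamma$ multiplies mode $\kk$ by $\Gamma_\kk$, and each $f_\kk$ is continuous in time. We take a solution that is continuous in the energy ($H^1$) norm. Let $P_\kappa$ project onto $|\kk|\le\kappa$, put $\psi_\kappa=P_\kappa\psi$, and define cumulative energies by filtering, as in classical turbulence~\cite{frisch}:
\begin{align}
\mathcal E^\alpha(\kappa)\equiv E^\alpha[\psi_\kappa].
\end{align}
The three kinetic terms add to $\sum_{|\kk|\le\kappa}e_\kk$, and each tends to $E^\alpha[\psi]$ as $\kappa\to\infty$ (Appendix~\ref{app:diff}). We filter the state first, instead of summing $s^\alpha_\kk[\psi]$, so that forcing and loss above $\kappa$ do not enter the budget.

Let $\alpha$ and $\beta$ now run over all five energies, with $D^\text{pot}=V\psi$ and $D^\text{int}=g|\psi|^2\psi$ in Eq.~\eqref{s}, and evaluate every $D^\alpha$ at $\psi_\kappa$. The finitely many modes of $\psi_\kappa$ are continuously differentiable in time, and
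\begin{align}
\partial_t\psi_\kappa=-iP_\kappa\sum_\beta D^\beta-iS_\kappa-\tfrac12\Gamma\psi_\kappa+P_\kappa f,
\end{align}
where $S_\kappa=P_\kappa(\mathcal N[\psi]-\mathcal N[\psi_\kappa])$. At every time at which $\psi_\kappa$ is regular, Eq.~\eqref{var} gives
\begin{align}\label{budget}
\frac{d\mathcal E^\alpha}{dt}={}&\sum_\beta R^{\alpha\beta}-\Pi^\alpha-\sum_{|\kk|\le\kappa}\Gamma_\kk s^\alpha_\kk[\psi_\kappa]\notag\\
&+2\re\ip{D^\alpha}{P_\kappa f},
\end{align}
with
\begin{align}
R^{\alpha\beta}&=2\im\ip{D^\alpha}{P_\kappa D^\beta}=-R^{\beta\alpha},\\
\Pi^\alpha&=-2\im\ip{D^\alpha}{S_\kappa}.
\end{align}
The rates $R^{\alpha\beta}$ involve only the retained modes, and convert energy between forms without changing the total. The flux $\Pi^\alpha$ is the rate at which energy of form $\alpha$ is lost through interaction with the modes above $\kappa$. It vanishes when those modes are empty. No decoupling of vortices from sound has been assumed.

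\section{Applications}\label{sec:app}
We first illustrate the densities on a single vortex, and then turn to random waves, for which all three velocity power spectra and all three mean response densities can be found.

\subsection{Single vortex}
We evaluate Eqs.~\eqref{D} and \eqref{s} in the plane for $\psi=\rho(r)e^{i\theta}$. Here $\uu^c=0$, so $s^c=0$, and Eq.~\eqref{Di} gives $D^i=\psi/2r^2$. Hence
\begin{align}
s^i(k)=\pi k\int_0^\infty\! dr\,r\rho J_1(kr)\int_0^\infty\!\frac{dr}{r}\,\rho J_1(kr).
\end{align}
Take the core ansatz $\rho^2=n_0r^2/(r^2+b^2)$ used in Refs.~\cite{ba,bkpy}, and put $z=kb$. The two transforms are $\sqrt{n_0}(1+z)e^{-z}/k^2$, understood as a distribution for $k>0$, and $\sqrt{n_0}(1-e^{-z})/z$. Therefore
\begin{align}
e_\text{kin}=\frac{\pi n_0}{k}(1+z)^2e^{-2z},\qquad
\frac{s^i}{e_\text{kin}}=\frac{e^z-1}{z(1+z)}.
\end{align}
The point-vortex range $z\ll1$ is assigned to incompressible motion. The remainder $s^q$ is negative when $e^z>1+z+z^2$, and its integral is $\pi n_0/4=\pi\int dr\,r\rho'^2$, as expected from (c).

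\subsection{Random waves: velocity power spectra}
Let $\psi=X+iY$, where $X$ and $Y$ are independent, statistically homogeneous Gaussian fields with means $\sqrt{n_0}$ and $0$, nonzero variances, and covariances $G_X(\x)$ and $G_Y(\x)$. We assume finite mean kinetic energy. This describes a condensate of density $n_0\ge0$ carrying Bogoliubov waves with independent, random-phase Gaussian amplitudes and occupations even in $\kk$. An overbar denotes the ensemble average. In the rest of this section, energies and spectra are averages per unit volume.

Label the points $\mathbf 0$ and $\x$ by 1 and 2, and let parentheses denote symmetrization of Cartesian indices. Appendix~\ref{app:gauss} proves
\begin{align}\label{corr}
\av{u_{(a}(\mathbf 0)u_{b)}(\x)}=W\,\partial_{(a}G_X\,\partial_{b)}G_Y-\partial_{(a}B_{b)},
\end{align}
where
\begin{align}
W&=\av{(\rho_1\rho_2)^{-1}},\\
\mathbf B&=\av{\sin\Theta_1\sin\Theta_2}\,\nabla G_X+\av{\cos\Theta_1\cos\Theta_2}\,\nabla G_Y .
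\end{align}
The transverse projector annihilates the term in $\mathbf B$. The whole incompressible spectrum is thus fixed by the covariances and the single scalar $W$.

From here on we take an infinite isotropic system, whose covariances tend to zero at large $r=|\x|$ and have square-integrable gradients. With $T(r)=WG_X'G_Y'$, the angular integrals give
\begin{align}
\varepsilon^i(k)&=\frac{d-1}{2}\int_0^\infty dr\,\Xi_d(kr)\,T(r),\label{epsi}\\
E^i&=\frac{d-1}{2}\int_0^\infty\frac{dr}{r}\,T(r),\label{Ei}
\end{align}
where $\Xi_2(z)=J_1(z)$ and $\Xi_3(z)=(2/\pi)(\sinc z-\cos z)$. The other spectra follow from the trace of Eq.~\eqref{corr} and from $\uu^q=\nabla\rho$:
\begin{align}
\varepsilon^i+\varepsilon^c&=\frac12\int d^d\x\,\Lambda_d(k,r)\,(T-\nabla\cdot\mathbf B),\\
\varepsilon^q&=-\frac12\int d^d\x\,\Lambda_d(k,r)\,\nabla^2\av{\rho_1\rho_2}.
\end{align}
These are Fourier transforms of distributions, written with the angle-averaged kernels $\Lambda_2=kJ_0(kr)/2\pi$ and $\Lambda_3=k^2\sinc(kr)/2\pi^2$ of Ref.~\cite{bkpy}.

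We call the waves \emph{particle-like} when there are no anomalous correlations, so that $G_X=G_Y=\tilde n\chi(r)/2$. Here $\tilde n$ is the noncondensate density and
\begin{align}
\chi(r)=\frac1{\tilde n}\int_0^\infty dk\,N(k)\,j(kr),
\end{align}
where $N(k)$ counts noncondensate atoms per unit volume and wavenumber, and $j=J_0$ for $d=2$, $j=\sinc$ for $d=3$. In this case
\begin{align}\label{T}
T=\tfrac12\tilde n\,\KK_\nu(\chi)\,\chi'^2,\qquad\nu=n_0/\tilde n,
\end{align}
with $\KK_\nu$ given by Eq.~\eqref{Knu}. Without a condensate, $\KK_0(\chi)=K(\chi)$, the complete elliptic integral of the first kind with modulus $\chi$. The incompressible spectrum then follows from the measured momentum distribution by quadrature.

\subsection{Random waves: energy partition}
For particle-like waves, $\nabla\psi$ is independent of $\psi$ at the same point, and its law is invariant under phase rotation. The real and imaginary parts of Eq.~\eqref{U} therefore have equal mean squares, and $E^q=E_\text{kin}/2$ for every $\nu$.

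Isotropic loss maps these ensembles to one another, so the mean response densities are obtained by applying Eq.~\eqref{loss} to the mean energies (Appendix~\ref{app:mean}). For $k>0$ we find
\begin{align}\label{half}
s^q(k)=s^i(k)+s^c(k)=\tfrac12e_\text{kin}(k),
\end{align}
and, by varying Eqs.~\eqref{Ei} and \eqref{T},
\begin{align}\label{si}
s^i(k)={}&\frac{d-1}{4}N(k)\int_0^\infty\frac{dr}{r}\Big\{2\KK_\nu\,\chi'\,\partial_rj(kr)\notag\\
&+\chi'^2\big[(j(kr)-\chi)\partial_\chi-\nu\partial_\nu-1\big]\KK_\nu\Big\}.
\end{align}
The condensate mode carries $s^i_{\mathbf 0}=-s^c_{\mathbf 0}=n_0\,\partial E^i/\partial n_0$. Equation~\eqref{half} is an exact equipartition at each wavenumber, valid at any vortex density.

Now let $\nu=0$. For a Maxwellian distribution $\chi'/r=\chi''(0)\chi$. Using $\int_0^1d\chi\,\chi K(\chi)=1$ and $E_\text{kin}=-d\,\tilde n\chi''(0)/2$, Eq.~\eqref{Ei} gives
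\begin{align}
E^i:E^c:E^q=(d-1):1:d .
\end{align}
For a general distribution, Appendix~\ref{app:bound} proves
\begin{align}\label{bound}
\frac{E^i}{E_\text{kin}}\ge\frac\pi8\,\frac{\langle\min(p^2,q^2)\rangle}{\langle p^2\rangle},
\end{align}
where the brackets average over the momenta $p$ and $q$ of two independently chosen atoms.

Occupations proportional to $k^{-d}$ on a band $k_1<k<k_1e^L$ make $\ln p$ uniformly distributed. The right side of Eq.~\eqref{bound} is then $(\pi/8)[L^{-1}-2/(e^{2L}-1)]$. For one decade this exceeds $0.1626$, so $E^i>0.48E^c$. Incompressible and compressible energies of similar size, as reported for forced simulations~\cite{martirosyan}, therefore do not by themselves indicate a departure from random-wave statistics.

\subsection{Random waves: power laws}
Consider particle-like waves for which $\chi$ is smooth at $r>0$, decays rapidly with all its derivatives, and satisfies
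\begin{align}\label{short}
1-\chi(r)=(r/\ell)^\zeta+O(r^{\zeta+\delta}),\qquad r\to0.
\end{align}
Here $0<\zeta<2$, $\delta>0$, and the expansion may be differentiated any number of times. An example is the occupation spectrum $(k^2+k_0^2)^{-(d+\zeta)/2}$. Its kinetic energy diverges, so we multiply $N(k)$ by $e^{-k^2/k_D^2}$.

Appendix~\ref{app:uv} shows that $\varepsilon^i(k)$ has a finite limit as $k_D\to\infty$, and that at large $k$ this limit obeys
\begin{align}\label{uv}
\varepsilon^i(k)=A\,\frac{\tilde n}{\ell}(k\ell)^{1-2\zeta}\left[\frac{\zeta e^{-\nu}}{2}\ln\frac{k\ell}{a_\zeta}+b_\nu+o(1)\right].
\end{align}
The constants are
\begin{align}
A&=(d-1)\,\zeta^2\,4^{\zeta-2}\,\frac{\Gamma(d/2+\zeta-1)}{\Gamma(d/2)\,\Gamma(2-\zeta)},\\
\ln(a_\zeta/2)&=\tfrac12\Psi(d/2+\zeta-1)+\tfrac12\Psi(2-\zeta),
\end{align}
where $\Gamma$ and $\Psi$ are the gamma and digamma functions. The positive number $b_\nu$ is given by Eq.~\eqref{bnu}, with $b_0=\frac12\ln8$ and $b_\nu\sim1/(2\nu)$ at large $\nu$.

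For $d=3$ the exponent $1-2\zeta$ is the one predicted by closure in Ref.~\cite{santos} for the unweighted velocity. Equation~\eqref{uv} establishes it for the density-weighted velocity in both dimensions, and supplies the amplitude and the logarithm. The weight $e^{-\nu}$ of the logarithm is proportional to the probability density of $\psi=0$, and so to the vortex density at fixed wave spectrum. A large condensate suppresses the logarithm exponentially, but the power law only as $1/\nu$. Random waves with very few vortices thus reproduce the Vinen exponent $-1$ at $\zeta=1$ and the Kolmogorov exponent $-5/3$ at $\zeta=4/3$.

\section{Conclusions}\label{sec:conc}
The kinetic spectral density of a regular state splits into three terms with the correct totals, and the response to atom loss fixes those terms uniquely. This removes the couplings from the decomposition of Ref.~\cite{bkpy} and gives an exact budget for each form of energy. The price is an indefinite sign, which any Galilean covariant three-term decomposition must pay, and the exclusion of exceptional states such as exact black solitons.

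For Gaussian waves the analysis can be carried through exactly. Gaussian statistics are an assumption about the ensemble, and we have not derived them from the dynamics. The formulas are therefore best used as a reference. A statistically significant difference between a measured incompressible spectrum and Eq.~\eqref{epsi} shows that the fluid has structure beyond that of isotropic random waves. Making this comparison, and evaluating the fluxes in Eq.~\eqref{budget}, in simulations of forced condensates would be natural next steps.

\appendix

\section{Differentiability of the energies}\label{app:diff}
We may take $1<p\le2$ in Eq.~\eqref{reg}, and $\|\eta\|\le1$. Put $h=1+|\nabla\psi|/\rho$, which lies in $L^p$. Let $z=e^{-i\Theta}$, and let $z_\eta$ be the same factor for $\psi+\eta$, set to 1 at zeros. Considering the cases $|\eta|\le\rho/2$ and $|\eta|>\rho/2$ gives
\begin{align}
|z_\eta-z+iz\im(\eta/\psi)|\le C\frac{|\eta|}{\rho}\min\left(1,\frac{|\eta|}{\rho}\right),
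\end{align}
and also $|z_\eta-z|\le2\min(1,|\eta|/\rho)$. The field $\UU=z\nabla\psi$ changes by $\Delta\UU=(z_\eta-z)\nabla\psi+z_\eta\nabla\eta$, whose linear part is
\begin{align}\label{U1}
\UU_1=z\nabla\eta-i\im(\eta/\psi)\,\UU .
\end{align}
Since $\nabla\psi$ is bounded,
\begin{align}
|\Delta\UU|&\le C\min(1,\|\eta\|h),\\
|\Delta\UU-\UU_1|&\le C\|\eta\|\,h\min(1,\|\eta\|/\rho).
\end{align}
The first bound gives $\int|\Delta\UU|^2\le C\|\eta\|^p\int h^p=o(\|\eta\|)$. The second, with dominated convergence, shows that $\Delta\UU-\UU_1$ is $o(\|\eta\|)$ in $L^p$.

For $\alpha=i,c$, let $P^\alpha$ be the Helmholtz projector and $\Delta\uu=\im\Delta\UU$. Then
\begin{align}\label{exact}
\Delta E^\alpha=\int\uu^\alpha\cdot\Delta\uu+\frac12\int|P^\alpha\Delta\uu|^2 ,
\end{align}
and the last term is $o(\|\eta\|)$. The periodic Helmholtz projectors are bounded on $L^r$ for $1<r<\infty$~\cite{stein}. As $\uu$ is bounded, $\uu^\alpha$ lies in $L^{p/(p-1)}$. H\"older's inequality then lets us replace $\Delta\uu$ by $\im\UU_1$ in the first term, and also shows that $\sigma^\alpha/\rho$ is integrable. For $\alpha=q$ we use real parts and no projector. Inserting Eq.~\eqref{U1}, in all three cases
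\begin{align}
\Delta E^\alpha=\re\!\int\!\ww^{\alpha*}\!\cdot\nabla\eta+\!\int\!\sigma^\alpha\im\frac\eta\psi+o(\|\eta\|),
\end{align}
which is Eq.~\eqref{var}.

The gradient of $\psi/\sqrt{\rho^2+\epsilon^2}$ is dominated by $h$. Letting $\epsilon\to0$ shows that $e^{i\Theta}$ has weak gradient $ie^{i\Theta}\uu/\rho$ in $L^p$. Hence $\nabla\cdot\ww^i=-e^{i\Theta}\uu^i\cdot\uu/\rho$, which gives Eq.~\eqref{Di}.

Condition~\eqref{reg} holds locally with $p<2$ for a vortex $(x\pm iy)^l$ and for a reconnection $z+i(x^2-y^2)$, and with $p<3/2$ for an annihilation $x+iy^2$, where $x,y,z$ now denote coordinates. For any state with bounded gradient and $p<2$, the integral of $|\psi(\rr)+c|^{-p}$ over $c$ in a disc is bounded uniformly in $\rr$. By Fubini's theorem, $\psi+c$ obeys Eq.~\eqref{reg} for almost every $c$.

Finally, $\UU$ is a continuous function of $\psi$ from $H^1$ to $L^2$, as in Ref.~\cite{antonelli}. Indeed, if $\eta\to0$ in $H^1$, then along any almost everywhere convergent subsequence $(z_\eta-z)\nabla\psi\to0$ in $L^2$, because $\nabla\psi=0$ almost everywhere on the zero set of $\psi$. Thus $E^\alpha[\psi_\kappa]\to E^\alpha[\psi]$ for every finite-energy state.

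\section{Gaussian velocity correlations}\label{app:gauss}
Let $\xi_j$, with $j\in\{X,Y\}$, denote the two fields. We regularize the velocity as $\uu=\sum_jA_j\nabla\xi_j$, with
\begin{align}
(A_X,A_Y)=\frac{(-Y,X)}{\sqrt{\rho^2+\epsilon^2}},
\end{align}
and write $A_{l,j}=\partial A_l/\partial\xi_j$. A field and its gradient are uncorrelated at the same point, while
\begin{align}
\av{\xi_j(1)\,\partial_a\xi_j(2)}&=-\av{\partial_a\xi_j(1)\,\xi_j(2)}=\partial_aG_j,\notag\\
\av{\partial_a\xi_j(1)\,\partial_b\xi_j(2)}&=-\partial_a\partial_bG_j .
\end{align}
Put $M_l=\av{A_l(1)A_l(2)}$. Gaussian integration by parts in the two gradients gives
\begin{align}
\av{u_a(1)u_b(2)}={}&-\sum_lM_l\,\partial_a\partial_bG_l\notag\\
&-\sum_{j,l}\partial_aG_j\,\partial_bG_l\,\av{A_{j,l}(1)A_{l,j}(2)} .
\end{align}
By Price's theorem~\cite{price}, the derivative of a Gaussian average with respect to a cross covariance is the average of the corresponding mixed derivative. Thus $\partial_aM_l=\sum_j\partial_aG_j\,\av{A_{l,j}(1)A_{l,j}(2)}$. With $\mathbf B=\sum_lM_l\nabla G_l$,
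\begin{align}
&\av{u_a(1)u_b(2)}+\partial_aB_b\notag\\
&\quad=\sum_{j,l}\partial_aG_j\,\partial_bG_l\,\av{[A_{l,j}(1)-A_{j,l}(1)]A_{l,j}(2)} .
\end{align}
The terms with $j=l$ vanish. After symmetrization in $a,b$, the other two combine to $\av{\omega_1\omega_2}\,\partial_{(a}G_X\partial_{b)}G_Y$, where
\begin{align}
\omega=A_{Y,X}-A_{X,Y}=\frac{\rho^2+2\epsilon^2}{(\rho^2+\epsilon^2)^{3/2}}\le\frac2\rho ,
\end{align}
and $\omega\to1/\rho$ as $\epsilon\to0$.

To take this limit, let $\tau_j^2=G_j(\mathbf 0)-G_j(\x)^2/G_j(\mathbf 0)$ be the variance of $\xi_j$ at one point conditioned on its value at the other. A planar probability density bounded by $P$ has mean inverse radius at most $\min_R(2\pi PR+1/R)=2\sqrt{2\pi P}$. Applying this to $\psi_2$ given $\psi_1$, and then to $\psi_1$, gives $W\le C(\tau_X\tau_Y)^{-1/2}$. In $\nabla G_j=\av{\xi_j(1)\nabla\xi_j(2)}$ we may subtract from $\xi_j(1)$ its conditional mean given $\xi_j(2)$. The Cauchy-Schwarz inequality then gives $|\nabla G_j|\le C\tau_j$. Also $\tau_j^2\le\av{[\xi_j(1)-\xi_j(2)]^2}\le Cr^2$. Hence
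\begin{align}\label{Tbound}
W|\nabla G_X||\nabla G_Y|\le C\sqrt{\tau_X\tau_Y}\le C'\min(r,1),
\end{align}
where the product is defined as zero if $\tau_X\tau_Y=0$. The velocity correlation and $\mathbf B$ are bounded uniformly in $\epsilon$. Dominated convergence now proves Eq.~\eqref{corr} as an identity of distributions in $\x$.

In the isotropic case, $W$ is bounded at large $r$. The tensor $T(r)\hat x_a\hat x_b$ is therefore integrable, and $\mathbf B$ is square integrable. If $\theta$ is the angle between $\kk$ and $\x$, contraction with $\delta_{ab}-\hat k_a\hat k_b$ gives $T\sin^2\theta$. The angular mean of $\sin^2\theta\,e^{-iz\cos\theta}$ is $j+j''=-(d-1)j'(z)/z$, which yields Eq.~\eqref{epsi}.

To integrate over $k$, note that $r\int_0^\infty dk\,e^{-tk}\Xi_d(kr)$ equals
\begin{align}
1-\frac{t}{\sqrt{r^2+t^2}}\quad\text{or}\quad\frac2\pi\left(\arctan\frac rt-\frac{rt}{r^2+t^2}\right)
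\end{align}
for $d=2$ or $3$. Both lie in $[0,1]$ and tend to 1 as $t\to0$. Since $\int dr\,|T|/r$ is finite by Eq.~\eqref{Tbound} and integrability, Eq.~\eqref{Ei} follows.

\section{The weight for particle-like waves}\label{app:K}
Set $\tilde n=1$ and use $1/\rho=(2/\sqrt\pi)\int_0^\infty da\,e^{-a^2\rho^2}$ at both points. Put $a_1=\tan\alpha$, $a_2=\tan\beta$, and
\begin{align}
x=\sin^2\alpha,\quad y=\sin^2\beta,\quad Q=1-xy\chi^2 .
\end{align}
The Gaussian average of $e^{-a_1^2\rho_1^2-a_2^2\rho_2^2}$ is
\begin{align}
\frac{\exp[-\nu(x+y-2xy\chi)/Q]}{(1+a_1^2)(1+a_2^2)\,Q}.
\end{align}
Restoring $\tilde n$, we obtain $W=2\KK_\nu/\tilde n$ with
\begin{align}\label{Knu}
\KK_\nu(\chi)&=\frac{2e^{-\nu}}{\pi}\int_0^{\pi/2}\!d\alpha\int_0^{\pi/2}\!d\beta\;\frac{e^{\nu Z}}{Q},\\
Z&=\frac{(1-x)(1-y)-xy(1-\chi)^2}{Q}\le1 .
\end{align}
For $\nu=0$, integrating over $\beta$ gives $K(\chi)$. In general $\KK_\nu\le K$.

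We need the behavior as $h=1-\chi\to0$. For $0\le\chi<1$ we have $Q\ge\max(1-x,1-y,h)$. The numerator of $Z$ is thus at most $Q^2$ in modulus, and its first two $\chi$ derivatives are $O(Q)$ and $O(1)$. It follows that the $m$th derivatives of $Z/Q$, of $Z$, and of $(e^{\nu Z}-1)/Q$ are all $O(Q^{-m})$. For $m\ge1$ we use $Q^{-m}\le h^{1-m}/Q$ to get
\begin{align}
\big|\partial_\chi^m(\KK_\nu-e^{-\nu}K)\big|\le C_m\,h^{1-m}K(\chi).
\end{align}
The convergent expansion of $K$ about $\chi=1$ begins $\frac12\ln(8/h)+O(h\ln h)$~\cite{dlmf}. Therefore
\begin{align}\label{Kexp}
\KK_\nu(1-h)=\tfrac12e^{-\nu}\ln(1/h)+b_\nu+O(h^{1/2}),
\end{align}
where the $m$th derivative of the remainder is $O(h^{1/2-m})$, and
\begin{align}\label{bnu}
b_\nu=e^{-\nu}\left[\frac{\ln8}{2}+\frac2\pi\iint d\alpha\,d\beta\;\frac{e^{\nu Z}-1}{Q}\bigg|_{\chi=1}\right].
\end{align}
At $\chi=1$ the integrand lies between $0$ and $\nu e^{\nu Z}$, and $Z$ has its only maximum at the origin, where $Z\simeq1-\alpha^2-\beta^2$. Laplace's method gives $b_\nu\sim1/(2\nu)$.

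\section{Mean response densities}\label{app:mean}
Consider first a Gaussian ensemble with finitely many modes in the box. Since $\av{\rho^{-p}}<\infty$ for $p<2$, almost every state is regular. Writing Eq.~\eqref{exact} as $\frac12\int P^\alpha(2\uu+\Delta\uu)\cdot\Delta\uu$, and likewise for $q$, gives
\begin{align}
|\Delta E^\alpha|\le C\|\eta\|(\|\psi\|+\|\eta\|)\left(1+\|\psi\|\,\|\rho^{-1}\|_{L^p}\right),
\end{align}
with $C$ independent of the state. All moments of the mode amplitudes are finite, so H\"older's inequality and dominated convergence allow us to average Eq.~\eqref{loss}. The mean of $s^\alpha$ is thus the loss response of the mean of $E^\alpha$. We adopt this as the definition of the mean densities in the infinite system.

For particle-like waves, loss sends $N(k)$ to $N(k)e^{-\Gamma(k)t}$. The identity $E^q=E_\text{kin}/2$ persists, and differentiating it gives Eq.~\eqref{half}. A change $\delta N=-\Gamma N$ at fixed $n_0$ produces $\delta\tilde n=\int dk\,\delta N$, $\delta\nu=-\nu\,\delta\tilde n/\tilde n$, and
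\begin{align}
\delta\chi(r)=\frac1{\tilde n}\int_0^\infty dk\,\delta N(k)\,[j(kr)-\chi(r)].
\end{align}
Inserting these into the variation of Eq.~\eqref{Ei} gives Eq.~\eqref{si}. To justify differentiating under the integral, note that $\chi\ge\min j>-1/2$, so $|\partial_\chi\KK_\nu|\le C/(1-\chi)$ and $|\partial_\nu\KK_\nu|\le CK$ by Appendix~\ref{app:K}. For bounded $\Gamma$ we have $|\delta\chi|\le C(1-\chi)$, while $\chi'$ and $\delta\chi'$ are $O(r)$ at the origin and square integrable. Since $K(\chi)=O(|\ln r|)$ at the origin, the differentiated integral converges uniformly for small $t$. The absolute value of the integrand in Eq.~\eqref{si} integrates to $O(1+k^2)$, so the $k$ and $r$ integrals may be exchanged.

\section{Lower bound on the incompressible energy}\label{app:bound}
For $\nu=0$, the inequality $K\ge\pi/2$ in Eqs.~\eqref{Ei} and \eqref{T} gives
\begin{align}\label{lb}
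E^i\ge\frac{\pi\tilde n}{8}(d-1)\int_0^\infty\frac{dr}{r}\chi'^2=\frac{\pi\tilde n}{8}\left\langle\frac{|\pp\times\qq|^2}{|\pp+\qq|^2}\right\rangle .
\end{align}
For the equality, we compute the integrated transverse spectrum of $\partial_a\chi\,\partial_b\chi=-\langle p_aq_b\,e^{i(\pp+\qq)\cdot\x}\rangle$ in two ways: as in Appendix~\ref{app:gauss}, and by projecting each plane wave directly.

Let $t=\min(p,q)/\max(p,q)$, and let $\theta$ be the angle between $\pp$ and $-\qq$. For $t<1$, the ratio in Eq.~\eqref{lb} is $\min(p^2,q^2)$ times
\begin{align}\label{series}
\frac{\sin^2\theta}{1-2t\cos\theta+t^2}=\sin\theta\sum_{l\ge1}t^{l-1}\sin l\theta .
\end{align}
In two dimensions its angular mean is $1/2$. In three it is
\begin{align}
\frac23-\sum_{l=3,5,\dots}\frac{2t^{l-1}}{l(l^2-4)}\ge\frac23-\frac16=\frac12,
\end{align}
since the sum telescopes at $t=1$. Hence $E^i\ge(\pi\tilde n/16)\langle\min(p^2,q^2)\rangle$. Dividing by $E_\text{kin}=\tilde n\langle p^2\rangle/2$ proves Eq.~\eqref{bound}.

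\section{Large-wavenumber asymptotics}\label{app:uv}
We first remove the cutoff. It replaces $\chi$ by a normalized Gaussian mollification $\chi_D$, and the corresponding $\tilde n$ and $\nu$ converge as $k_D\to\infty$. By Eq.~\eqref{short}, $\nabla\chi$ lies in $L^2\cap L^s$ for some $s>2$, so $\nabla\chi_D\to\nabla\chi$ in both spaces. Any fixed occupied band of wavenumbers gives $1-|\chi_D|\ge c\min(r^2,1)$ uniformly for large $k_D$. The weights $\KK_\nu(\chi_D)$ are thus bounded by $C[1+\max(0,\ln r^{-1})]$, and they converge pointwise. By H\"older's inequality and dominated convergence, $T_D\to T$ in $L^1(\mathbb R^d)$. Hence $\varepsilon^i(k)$ converges at each $k$ to Eq.~\eqref{epsi} evaluated without the cutoff.

Put $\mu=2\zeta-2>-d$, and define
\begin{align}
T_0=\frac{\tilde n\zeta^2}{2\ell^{2\zeta}}\,r^\mu\left(\frac{\zeta e^{-\nu}}{2}\ln\frac\ell r+b_\nu\right).
\end{align}
For some $\delta'>0$, the $m$th derivatives of $(T-T_0)\hat x_a\hat x_b$ are bounded by $C_mr^{\mu+\delta'-m}$ for all $r>0$. At small $r$ this follows from Eqs.~\eqref{short} and \eqref{Kexp}, and at large $r$ from the rapid decay of $T$. Split this tensor with a smooth cutoff at $r=1/k$. Bounding the inner part directly, and integrating the outer part by parts more than $d+\mu+\delta'$ times, shows that its Fourier transform is $O(k^{-d-\mu-\delta'})$. It contributes $O(k^{1-2\zeta-\delta'})$ to $\varepsilon^i(k)$.

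The contribution of $T_0$ follows from the Mellin transform of a Bessel function~\cite{dlmf}:
\begin{align}
\int_0^\infty dr\,r^\mu\,\Xi_d(kr)=\frac{2^\mu\,\Gamma\big(\frac{d+\mu}{2}\big)}{\Gamma\big(\frac d2\big)\,\Gamma\big(1-\frac\mu2\big)}\,k^{-\mu-1}.
\end{align}
The integral converges for $-d<\mu<0$. The distribution $r^\mu\hat x_a\hat x_b$ is analytic in $\mu$ for $\re\mu>-d$, so the right side gives its transverse spectrum at $k>0$ throughout that range. Differentiation in $\mu$ supplies the logarithmic term and the constant $a_\zeta$. Multiplying by $(d-1)/2$ gives Eq.~\eqref{uv}.

\begin{thebibliography}{99}
\bibitem{frisch} U. Frisch, \emph{Turbulence: The Legacy of A. N. Kolmogorov} (Cambridge University Press, 1995).
\bibitem{review} A. S. Bradley, T. W. Neely, X. Yu, and B. P. Anderson, Turbulence in quantum gases: Vortices, waves, and cascades, arXiv:2607.22244.
\bibitem{nore} C. Nore, M. Abid, and M. E. Brachet, Phys. Rev. Lett. \textbf{78}, 3896 (1997).
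\bibitem{reeves} M. T. Reeves, T. P. Billam, B. P. Anderson, and A. S. Bradley, Phys. Rev. A \textbf{89}, 053631 (2014).
\bibitem{bkpy} A. S. Bradley, R. K. Kumar, S. Pal, and X. Yu, Spectral analysis for compressible quantum fluids, Phys. Rev. A \textbf{106}, 043322 (2022), arXiv:2112.04012.
\bibitem{fischer} T. Z. Fischer and A. S. Bradley, Regimes of steady-state turbulence in a quantum fluid, arXiv:2409.03184.
\bibitem{aumann} R. J. Aumann and L. S. Shapley, \emph{Values of Non-Atomic Games} (Princeton University Press, 1974).
\bibitem{zhu} Y. Zhu, B. Semisalov, G. Krstulovic, and S. Nazarenko, Phys. Rev. Lett. \textbf{130}, 133001 (2023).
\bibitem{numasato} R. Numasato, M. Tsubota, and V. S. L'vov, Phys. Rev. A \textbf{81}, 063630 (2010).
\bibitem{tanogami} T. Tanogami, Phys. Rev. E \textbf{103}, 023106 (2021).
\bibitem{helbig} T. Helbig, S. Bhattacharjee, and S. Raghu, Dual gauge theory for two-dimensional superfluid turbulence, arXiv:2608.12485.
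\bibitem{ba} A. S. Bradley and B. P. Anderson, Phys. Rev. X \textbf{2}, 041001 (2012).
\bibitem{krause} A. S. Bradley and N. A. Krause, Velocity correlations of vortices and rarefaction pulses in compressible planar quantum fluids, arXiv:2502.08930.
\bibitem{nazarenko} S. Nazarenko, \emph{Wave Turbulence} (Springer, 2011).
\bibitem{santos} M. A. G. dos Santos Filho and F. E. A. dos Santos, Incompressible energy spectrum from wave turbulence, arXiv:2104.02798.
\bibitem{berry} M. V. Berry and M. R. Dennis, Proc. R. Soc. London A \textbf{456}, 2059 (2000).
\bibitem{tiggelen} B. A. van Tiggelen, D. Anache, and A. Ghysels, Europhys. Lett. \textbf{74}, 999 (2006).
\bibitem{navon} N. Navon \emph{et al.}, Science \textbf{366}, 382 (2019).
\bibitem{martirosyan} G. Martirosyan, K. Fujimoto, and N. Navon, An equation of state for turbulence in the Gross-Pitaevskii model, arXiv:2407.08738.
\bibitem{stein} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces} (Princeton University Press, 1971), Chaps. VI and VII.
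\bibitem{antonelli} P. Antonelli and P. Marcati, Commun. Math. Phys. \textbf{287}, 657 (2009).
\bibitem{price} R. Price, IRE Trans. Inf. Theory \textbf{4}, 69 (1958).
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Secs. 10.22 and 19.12.
\end{thebibliography}

\end{document}
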